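\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathbf X}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Wf}{W^{\mathrm{far}}}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wU}{\widetilde\Upsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

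\title[Sharp asymptotics for Wigner and Patterson-Sullivan distributions]{Sharp relative asymptotics for Wigner and Patterson-Sullivan distributions of convex-cocompact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a non-elementary convex-cocompact hyperbolic surface of infinite area, we show that the relative error between the Wigner and Patterson-Sullivan distributions at frequency $r$ is asymptotic to $1/(4r)$ in explicit fixed seminorms. There is no normalization hypothesis and no additive remainder, and the resonances may leave every vertical strip. We also give a complete expansion in Sobolev norms and a natural normalization of the resonant states. This strengthens, and in part corrects, a theorem of Delarue-Palmirotta.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X=\Gamma\backslash\HH^2$ be a convex-cocompact hyperbolic surface with non-negative Laplacian $\Delta$. Unless stated otherwise, $\X$ has infinite area and $\Gamma$ is non-elementary, so the limit set $\Lambda$ is a Cantor set of dimension $\delta\in(0,1)$. The resolvent $(\Delta-s(1-s))^{-1}$ continues meromorphically to $\C$ \cite{MM}, and its poles are the \emph{quantum resonances}. To each resonance $s$ belongs a finite-dimensional space of \emph{resonant states}, the outgoing solutions of $\Delta\phi=s(1-s)\phi$.

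Two resonant states $\phi,\phi'$ with non-real resonances $s,s'$ determine two distributions on the unit sphere bundle $S\X$. The \emph{Wigner distribution} is $W(f)=\langle\mathrm{Op}(f)\phi,\phi'\rangle$, with Zelditch's quantization \cite{Ze}. The \emph{Patterson-Sullivan distribution} $\PS$ is built from the boundary values of $\phi$ and $\phi'$. It is an eigendistribution of the geodesic flow, supported on the trapped set $\Upsilon$. Formulas for both are given in \eqref{eq:W} and \eqref{eq:PS}.

For compact surfaces and $L^2$-normalized eigenfunctions, Anantharaman and Zelditch \cite{AZ07,AZ12} proved that $W$ equals an explicit multiple of $\PS$ up to $O(r^{-1})$, where $r$ is the frequency. Hansen, Hilgert and Schr\"oder \cite{HHS} treated higher rank, Guillarmou, Hilgert and Weich \cite{GHW21} related $\PS$ to invariant Ruelle distributions, and Arends and Palmirotta \cite{AP} recently found exact relations on finite regular graphs.

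The closest earlier result is that of Delarue and Palmirotta \cite[Thm.~1]{DP} for convex-cocompact surfaces. They take $s,s'$ in a vertical strip with $\Im s=-\Im s'=r$, and assume that the boundary values grow at most polynomially (``moderate normalization''). Their estimate has the form
\begin{equation}\label{eq:DP}
\|W-cr^{-1/2}\PS\|_{H^{-k}}=O\big(r^{-3/2}\|\PS\|_{H^{-k}}\big)+O(r^{-N})\quad\text{for all }N,
\end{equation}
with local Sobolev norms. Because of the last term, such an estimate gives no relative asymptotics unless $\PS$ is bounded from below. In infinite area no lower bound is evident, since no positivity is available. The main point of this paper is to prove one.

We put $\sigma=\overline{s'}$ and consider non-zero states with
\begin{equation}\label{eq:H}
|s-ir|+|\sigma-ir|\le D,\qquad r\to+\infty.
\end{equation}
The setting of \cite{DP} is covered by constant $D$. It includes the diagonal pairs $\phi'=\bar\phi$, of which a wide enough strip contains infinitely many \cite{GZ}. Let $U$ generate the stable horocycle flow. With Euler's Beta function $\mathrm B$, set
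\[
c_j=\frac{\mathrm B(j+\frac12,\sigma-j-\frac12)}{(2j)!}=\frac{\sqrt{\pi/\sigma}}{j!\,(4\sigma)^j}\big(1+O(|\sigma|^{-1})\big),\qquad
\mathcal R_M=W-\sum_{j<M}c_j\,U^{2j}\PS .
\]
For constant $D$ we have $c_0=\sqrt\pi e^{-i\pi/4}r^{-1/2}(1+O(r^{-1}))$. This is the factor in \eqref{eq:DP}, up to the normalization of Haar measures.

In Section \ref{sec:coord} we fix coordinates $x=(b,t,u)\in\R^3$ on a part of $S\HH^2$ that covers $S\X$, with $U=\partial_u$. We identify distributions on $S\X$ with their lifts, and write $\wU$ for the lift of $\Upsilon$. Call $\chi\in C_c^\infty(\R^3)$ \emph{admissible} if it lies in every Gevrey class of order $>1$, does not vanish identically on $\wU$, and satisfies $U\chi=0$ near $\wU$. On any given compact set some admissible $\chi$ equals $1$ (Lemma \ref{lem:adm}). Define
\[
\|\mu\|_\chi^2=\sum_{\beta\in\N_0^3}\big|\mu(\chi x^\beta/\beta!)\big|^2 .
\]
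This vanishes only if $\chi\mu=0$. On bounded sets of distributions, these seminorms describe weak convergence.

\begin{thm}\label{thm:main}
Let $0<\theta<1$, $M\in\N_0$, and let $\chi$ be admissible. For all pairs of states satisfying \eqref{eq:H} with $D=r^\theta$ and $r$ large, we have $\|\PS\|_\chi>0$ and
\[
\|\mathcal R_M\|_\chi=\big(1+O(r^{-1})\big)\,|c_M|\,\|\PS\|_\chi .
\]
In particular,
\[
\frac{\|W-c_0\PS\|_\chi}{\|c_0\PS\|_\chi}=\frac{1+o(1)}{4r}.
\]
The implied constants and the threshold for $r$ depend only on $\Gamma,\theta,M,\chi$.
\end{thm}

So the rate $r^{-1}$ holds for every pair of states and is attained by every pair. We can also pass to individual test functions.

\begin{cor}\label{cor}
Take a sequence of pairs as in Theorem \ref{thm:main}, with $\sum_jr_j^{-p}<\infty$ for some $p\in(0,2]$. For a dense set of $f\in C_c^\infty(S\X)$,
\[
\frac{W_j(f)}{c_0(\sigma_j)\,\PS_j(f)}=1+o\big(r_j^{p/2-1}\big).
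\]
\end{cor}

For example, let $\phi_j$ run through bases of the resonant states in a half-strip, and let $\phi'_j=\bar\phi_j$. Then every $p\in(1+\delta,2]$ is allowed, because there are $O(r^{1+\delta})$ resonances up to height $r$ \cite{Zw99}.

We turn to Sobolev norms. Let $\OO\subset\X$ be any bounded open neighborhood of the convex core, and put $\|\mu\|_{-k}=\sup\{|\mu(f)|:f\in C_c^\infty(S\OO),\ \|f\|_{H^k}\le1\}$.

\begin{thm}\label{thm:sob}
Fix $D,k,\eps_0>0$ and $M\in\N_0$. For all pairs satisfying \eqref{eq:H} and $k\ge1+\delta-\Re(s+\sigma)+\eps_0$, with $r$ large, both distributions lie in $H^{-k}_{\mathrm{loc}}$ and
\[
\|W\|_{-k}\asymp\|c_0\PS\|_{-k},\qquad \|\mathcal R_M\|_{-k-2M}\le Cr^{-M}\|c_0\PS\|_{-k}.
\]
The constants do not depend on the pair.
\end{thm}

The threshold $1+\delta-\Re(s+\sigma)$ is optimal (Remark \ref{rem:k}). The last result answers the question, raised in \cite[Sec.~1.1.2]{DP}, of a natural replacement for the $L^2$-normalization.

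\begin{thm}\label{thm:norm}
Fix $D$. There is $k$ such that every pair satisfying \eqref{eq:H} with $r$ large and $\|\phi\|_{L^2(\OO)}=\|\phi'\|_{L^2(\OO)}=1$ obeys, with $q=\min(\Re s,\Re s')$,
\[
\|\PS\|_{-k}\le Cr^{q},\qquad\|\mathcal R_M\|_{-k-2M}\le C_Mr^{q-M-1/2}\quad(M\in\N_0).
\]
This normalization is moderate in the sense of \cite{DP}.
\end{thm}

\subsection{Differences to earlier results}

\subsubsection{Loss of derivatives}
Unlike \eqref{eq:DP}, Theorem \ref{thm:sob} loses two derivatives for each power of $r$. The proof of \eqref{eq:DP} bounds the stationary and non-stationary phase remainders without any such loss. In fact \eqref{eq:DP} is false as stated, for every $k$, on the hyperbolic cylinder, which \cite{DP} allows. See Example \ref{ex:cyl}, where two derivatives are also seen to be needed on the cylinder. We do not use \eqref{eq:DP}.

Theorem \ref{thm:main} has no loss, but its seminorms are weaker than Sobolev norms. We do not know whether a lossless Sobolev estimate holds for non-elementary $\Gamma$ and large $k$. Nor do we know whether the exponent $q$ in Theorem \ref{thm:norm} is attained for such $\Gamma$.

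\subsubsection{Methods}
The formula relating $W$ and $\PS$ by an integral over horocycles is due to \cite{AZ07,AZ12}, and localizations of it appear in \cite{HHS,DP}. Regularity of boundary values was studied by Otal \cite{Ot} and Bunke-Olbrich \cite{BO}. We need estimates uniform in $s$, and get them by magnifying small pieces of $\Lambda$ as in Sullivan's work \cite{Su}.

The new step is the bound $\|\PS\|_\chi\ge e^{-r^a}$ for some $a<1$, relative to the size of the boundary values. It beats the error of a non-stationary phase estimate with Gevrey cutoffs. Its proof rests on a lower bound for the Green function of $\C\setminus\Lambda$ with exponent less than one. Such bounds are known as \L ojasiewicz-Siciak inequalities \cite{BE}, and the use of the Poisson integral over the gaps is classical, cf.\ \cite{Be}. Unique continuation by harmonic measure is also central to the work of Bourgain and Dyatlov \cite{BD}. The proof of Theorem \ref{thm:norm} is in the spirit of \cite{DZ}.

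\subsection{Structure of the paper}
Section \ref{sec:prel} contains the geometric and analytic tools. Section \ref{sec:bv} estimates boundary values. Section \ref{sec:WPS} compares the two distributions and proves the main results.

\section{Preliminaries and background}\label{sec:prel}

Constants $C,c>0$ may change from line to line. They never depend on $r$ or on the states.

\subsection{The limit set}
We use the upper half-plane and conjugate $\Gamma$ so that $\Lambda\subset[-1,1]$. By \cite{Su}, $\Lambda$ carries a measure giving mass $\asymp\eps^\delta$ to $[b-\eps,b+\eps]$ for $b\in\Lambda$ and $\eps\le1$. Hence $\Lambda$ is covered by $O(\eps^{-\delta})$ intervals of length $\eps$. Since $\delta<1$, it is also \emph{porous}: for some $\nu>0$, every interval $J$ with $|J|\le1$ contains an interval of length $\nu|J|$ at distance at least $\nu|J|$ from $\Lambda$.

\begin{lem}\label{lem:elev}
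Let $I\subset(-2,2)$ be an open interval meeting $\Lambda$. There are $d>0$ and a compact subset of $\mathrm{PSL}(2,\R)$ with the following property. For $b\in\Lambda$ and $0<\eps\le1$ there is $\gamma\in\Gamma$ such that $g(y)=\gamma(b+\eps y)$ lies in this compact set and $g([-d,d])\subset I$.
\end{lem}
\begin{proof}
The point $b+i\eps$ is at bounded distance from the convex hull of $\Lambda$. So some $\gamma$ moves it into a fixed compact set. Then $g$ lies in a compact set, and $g(0)\in\Lambda$. As $\Gamma$ acts minimally on $\Lambda$, finitely many sets $\gamma_n^{-1}I$ cover $\Lambda$. Replace $\gamma$ by a suitable $\gamma_n\gamma$ and take $d$ small.
\end{proof}

\subsection{Coordinates on the unit sphere bundle}\label{sec:coord}
Let $P(z,b)=\Im z/|z-b|^2$. To $(b,t,u)\in\R^3$ we attach the unit vector at $z=b-e^{-t}/(u+i)$ with forward endpoint $b$. Its backward endpoint is $b-e^{-t}/u$. Since $\Gamma$ does not fix $\infty$, this chart covers $S\X$. In it $U=\partial_u$, and
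\[
\wU=\{b\in\Lambda,\ u\ne0,\ b-e^{-t}/u\in\Lambda\}
\]
is closed. For fixed $b$ the hyperbolic area element is $dz=dt\,du$, and $P(z,b)=e^t$. For $b'\in\R$ put $w=b-b'$ and $v=u-e^{-t}/w$. Then
\begin{equation}\label{eq:P}
P(z,b')=\frac{e^t}{(1-we^tu)^2+w^2e^{2t}}=\frac{e^{-t}w^{-2}}{1+v^2}.
\end{equation}
The hyperbolic gradient $\nabla_z\log P(z,b)$ is the unit vector pointing to $b$. From this and \eqref{eq:P} we get
\begin{equation}\label{eq:grad}
\Big|\nabla_z\log\big(P(z,b)P(z,b')\big)\Big|^2=\frac{4v^2}{1+v^2},\qquad
\Big|\nabla_z\log\frac{P(z,b)}{P(z,b')}\Big|\asymp|b-b'|.
\end{equation}
The first expression is $4$ when $b=b'$, and the second relation is locally uniform.

\subsection{Gevrey functions}
Let $\G$ consist of the compactly supported $f$ such that, for every $\tau>1$, we have $|\partial^\beta f|\le C_\tau^{|\beta|+1}\beta!^\tau$ for all $\beta$. A family is \emph{bounded} if the supports lie in a fixed compact set and the $C_\tau$ are uniform. The class $\G$ contains cutoffs and partitions of unity \cite[Secs.~1.3, 1.4]{Ho}. It is stable under products, division by non-vanishing factors, and analytic changes of variables. Multiplying a bounded family by functions that are holomorphic and of modulus $\le B$ on a fixed complex neighborhood of the supports gives $B$ times a bounded family.

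\begin{lem}\label{lem:ns}
Let $A$ range over a bounded family in $\G$. Let $\Phi$ be real on $\R^n$, and holomorphic and uniformly bounded on a complex neighborhood of $\supp A$ of fixed width, with $|\nabla\Phi|\ge c$ on $\supp A$. For each $a<1$,
\[
\Big|\int Ae^{i\lambda\Phi}\Big|\le C_ae^{-\lambda^a}\qquad(\lambda\ge0).
\]
\end{lem}
\begin{proof}
After a partition of unity, use $\Phi$ as a coordinate. Then $m$ integrations by parts give the bound $C^{m+1}m!^\tau\lambda^{-m}$. Take $\tau<1/a$ and $m=\lceil\lambda^a\rceil$.
\end{proof}

\begin{lem}\label{lem:adm}
For every compact $\mathcal C\subset\R^3$ there is an admissible $\chi$ equal to $1$ on $\mathcal C$.
\end{lem}
\begin{proof}
We may assume that $\mathcal C$ meets $\wU$ and lies in $\{|t|<R\}$. Split $\Lambda$ into finitely many closed and open pieces of diameter $<\eps$. Write $\wU\cap\{|t|\le R\}=A\sqcup B$, where $B$ consists of the vectors whose two endpoints lie in the same piece. Then $A$ is compact and $B$ is closed. On $B$ we have $|u|\ge e^{-R}/\eps$, so $B\cap\mathcal C=\emptyset$ for small $\eps$. Take $\chi_1\in\G$ equal to $1$ near $A\cup\mathcal C$ and to $0$ near $B$. Multiply it by a cutoff in $t$ of class $\G$, supported in $(-R,R)$ and equal to $1$ on $\mathcal C$.
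\end{proof}

\subsection{Unique continuation off the limit set}
Fix $\theta\in(0,1)$ and put $\ell=\lceil r^\theta\rceil$. Call an $r$-dependent distribution $\mu$, supported in a fixed compact set, \emph{tame} if $|\hat\mu(\xi)|\le(r+|\xi|)^{C\ell}$. Since $(C\ell)!\le r^{C'\ell}$, this is equivalent to
\[
|\mu(f)|\le r^{C\ell}\|f\|_{C^{n}}\quad\text{for some }n\le C\ell .
\]
The constants $C$ in the two conditions may differ.

\begin{lem}\label{lem:uc}
There is $\alpha\in(0,1)$, depending only on $\Lambda$, with the following property. Let $\theta<a'<1$, $a>a'+\alpha(1-a')$ and $K>0$. Let $\mu$ be tame and supported in $\Lambda$, and put $F(\zeta)=\mu((\zeta-\cdot)^{-1})$. If $|F|\le e^{-r^a}$ on $|\zeta|=3$ and $r$ is large, then $|\hat\mu(\xi)|\le e^{-r^{a'}}$ for $|\xi|\le Kr$.
\end{lem}
\begin{proof}
Let $\Omega=\{\zeta\in\C:\dist(\zeta,\Lambda)>1/r\}$. Let $G$ be its Green function with pole at infinity, scaled so that $\max_{|\zeta|=3}G=1$. For $j\ge1$ with $2^{-j}\ge2/(\nu r)$ put $G_j=\min_{|y|\le2}G(y+i2^{-j})$. Harnack's inequality gives $G_1\ge c$.

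Fix $y\in[-2,2]$ and $1\le n<j$. By porosity there is an interval $J_n\subset[-2,2]$ of length $\nu2^{-n}$, at distance at least $\nu2^{-n}$ from $\Lambda$, on which $2^{-n}\le|y'-y|\le2^{1-n}$. Harnack's inequality along vertical segments gives $G(y'+i/r)\ge cG_n$ for $y'\in J_n$. In the half-plane $\Im\zeta>1/r$, the positive harmonic function $G$ dominates the Poisson integral of its boundary values. On $J_n$ the Poisson kernel of $y+i2^{-j}$ is $\asymp2^{2n-j}$. Therefore
\[
2^jG_j\ge c\sum_{n<j}2^nG_n .
\]
The partial sums grow at least like $(1+c)^j$. Hence $G_j\ge c2^{-\alpha j}$ for some $\alpha\in(0,1)$.

Tameness, applied with a cutoff at scale $1/r$, gives $|F|\le r^{C\ell}$ on $\overline\Omega$. By the maximum principle,
\[
\log|F|\le C\ell\log r-r^aG\quad\text{on }\Omega\cap\{|\zeta|\le3\}.
\]
Choose $2^{-j}\asymp r^{a'-1}$ and let $Q$ be the rectangle $|\Re\zeta|\le2$, $|\Im\zeta|\le2^{-j}$. On $\partial Q$ we have $G\ge c2^{-\alpha j}$, by symmetry and, on the vertical sides, Harnack's inequality. Thus for $|\xi|\le Kr$,
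\[
|\hat\mu(\xi)|=\frac1{2\pi}\Big|\oint_{\partial Q}e^{-i\xi\zeta}F(\zeta)\,d\zeta\Big|\le C\exp\big(Cr^{a'}+C\ell\log r-cr^{a-\alpha(1-a')}\big).
\]
The last term dominates.
\end{proof}

\section{Resonant states and their boundary values}\label{sec:bv}

Let $s$ be a non-real resonance, so that $\Re s<\frac12$. By the correspondence of Guillarmou, Hilgert and Weich \cite{GHW18}, each resonant state has the form $\phi(z)=T(P(z,\cdot)^s)$ for a unique distribution $T$, and
\begin{equation}\label{eq:conf}
\supp T\subset\Lambda,\qquad T(f)=T\big((f\circ\gamma)(\gamma')^s\big)\quad(\gamma\in\Gamma).
\end{equation}
In the notation of \cite{DP}, $T=(1+b^2)^sT_\phi$. In the same way $\overline{\phi'}=T'(P(z,\cdot)^\sigma)$, and all statements below apply to $(T',\sigma)$.

Fix $I$ and $d$ as in Lemma \ref{lem:elev}. Take a partition of unity on $\R$ by equally spaced translates of one function in $\G$, whose support has diameter at most $d$. Dilate it by $\eps\le1$, and keep the $O(\eps^{-\delta})$ members $p_j$ whose support contains a point $b_j\in\Lambda$. Let $\gamma_j,g_j$ be given by Lemma \ref{lem:elev} for $(b_j,\eps)$. Applying \eqref{eq:conf} with $\gamma_j^{-1}=b_j+\eps g_j^{-1}$ gives
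\begin{equation}\label{eq:blow}
T(f)=\sum_jT(f_j),\qquad f_j=\eps^s\,\big((g_j^{-1})'\big)^s\,(p_jf)\circ(b_j+\eps g_j^{-1})\in C_c^\infty(I).
\end{equation}
By compactness, $g_j^{-1}$ and $\log(g_j^{-1})'$ are holomorphic and uniformly bounded on a neighborhood of $\supp f_j$ of fixed width.

\subsection{Fourier estimates}
If the endpoints of $I$ are not in $\Lambda$, we put $T_I=1_IT$. This equals $\rho_IT$ for any cutoff $\rho_I\in\G$ that is supported in $I$ and equals $1$ near $\Lambda\cap I$.

\begin{lem}\label{lem:four}
For such $I$ there is $K$ such that, if $|s-ir|\le r^\theta$ and $r$ is large,
\[
|\hat T(\xi)|\le(r+|\xi|)^{C\ell}\max_{|\eta|\le Kr}|\widehat{T_I}(\eta)|\qquad(\xi\in\R).
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:blow} to $f=\rho e^{-i\xi b}$, where $\rho=1$ or $\rho=\rho_I$, with $\eps=r/(r+|\xi|)$. Then $f_j=A_je^{i\Phi_j}$. Here $A_j$ is $(C/\eps)^\ell$ times a member of a bounded family in $\G$, and
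\[
\Phi_j=r\log(g_j^{-1})'-\xi\eps g_j^{-1}.
\]
Choose $K$ with $|\Phi_j'|\le Kr/2$. Fix $a\in(\theta,1)$, and let $\omega(\eta)=1$ for $|\eta|\le Kr$ and $\omega(\eta)=e^{|\eta|^a}$ otherwise. Lemma \ref{lem:ns} gives $|\hat f_j|\le(C/\eps)^\ell\omega^{-2}$.

The number $S=\sup|\widehat{T_I}|/\omega$ is finite, since $T$ is a distribution. By Parseval's identity $|T(f_j)|\le Cr(C/\eps)^\ell S$. Summing over $j$ gives $|\widehat{\rho T}(\xi)|\le(r+|\xi|)^{C\ell}S$. For $\rho=\rho_I$ and $|\xi|>Kr$ this implies $|\widehat{T_I}(\xi)|/\omega(\xi)\le S/2$. So $S$ is the maximum in the statement, and $\rho=1$ gives the claim.
\end{proof}

\subsection{Sobolev estimates}
For $\lambda\ge1$ and $N\in\mathbb Z$, write $\|f\|_{N,\lambda}=\|(1-\lambda^{-2}\nabla^2)^{N/2}f\|_{L^2(\R^n)}$.

\begin{lem}\label{lem:sob}
Let $|s-ir|\le D$ with $D$ fixed, and let $N\ge D+2$ be an integer. Put $\kappa=\frac{1+\delta}2-\Re s$. For large $r$ the following hold.
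\begin{enumerate}
\item[(a)] For $I$ as in Lemma \ref{lem:elev} and $\lambda\ge r$,
\[
\|T\|_{-N,\lambda}\le C(\lambda/r)^\kappa\sup\{|T(f)|:f\in C_c^\infty(I),\ \|f\|_{N,r}\le1\}<\infty .
\]
\item[(b)] We have $\|\phi\|_{L^2(\OO)}\asymp r^{-1/2}\|T\|_{-N,r}$. For each $\chi_1\in C_c^\infty(\HH^2)$ we have $\|\chi_1\phi\|_{N,r}\le Cr^{-1/2}\|T\|_{-N,r}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use \eqref{eq:blow} with $\eps=r/\lambda$. Then
\[
\|f_j\|_{N,r}\le C\eps^{\Re s-1/2}\|p_jf\|_{N,\lambda},\qquad\sum_j\|p_jf\|_{N,\lambda}^2\le C\|f\|_{N,\lambda}^2.
\]
Cauchy-Schwarz over the $O(\eps^{-\delta})$ terms gives the inequality. Applying it with $N$ replaced by an integer larger than the order of $T$ shows that $\|\hat T\|_{L^2[-\lambda,\lambda]}=O(\lambda^\kappa)$. Since $N\ge\kappa+1$, it follows that $T\in H^{-N}$.

(b) Summing (a) over dyadic $\lambda\ge Kr$ shows that the frequencies above $Kr$ contribute at most $CK^{\kappa-N}\|T\|_{-N,r}$ to $\|T\|_{-N,r}$. So for a large constant $K$,
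\begin{equation}\label{eq:low}
\|T\|_{-N,r}\le C\|\hat T\|_{L^2[-Kr,Kr]}.
\end{equation}
For $0\le\chi_1\in C_c^\infty(\HH^2)$ we have $\int\chi_1|\phi|^2=(T\otimes\overline T)(\mathcal K)$, where
\[
\mathcal K(b,b')=\int\chi_1(z)P(z,b)^sP(z,b')^{\bar s}\,dz .
\]
We may cut $\mathcal K$ off outside a neighborhood of $[-1,1]^2$. Away from the diagonal it is $O(r^{-\infty})$ with all derivatives, by \eqref{eq:grad}. Near the diagonal, \eqref{eq:P} shows that the phase is $r(b-b')\xi$, where
\[
\xi=w^{-1}\log\big((1-we^tu)^2+w^2e^{2t}\big)=-2e^tu+O(w).
\]
Use $\xi$ in place of $u$ as a variable of integration. Then $r\mathcal K/2\pi$ becomes the kernel of a compactly microlocalized pseudodifferential operator with semiclassical parameter $1/r$. Its principal symbol at $(b,\xi)$ is
\[
\frac12\int\chi_1e^{(2\Re s-1)t}\,dt\ge0,
\]
the integral being taken over the geodesic $\{e^tu=-\xi/2\}$ ending at $b$. Hence $\int\chi_1|\phi|^2\le Cr^{-1}\|T\|_{-N,r}^2$. Interior elliptic estimates for $\Delta\phi=s(1-s)\phi$ give the bound for $\|\chi_1\phi\|_{N,r}$.

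Every geodesic ending in $\Lambda$ enters the preimage of $\OO$. By compactness we can choose $\chi_1$, supported over $\OO$, so that the symbol is at least $1$ near $\Lambda\times[-K-1,K+1]$. Since $\supp T\subset\Lambda$, the sharp G\aa rding inequality \cite[Ch.~4]{Zw12} gives
\[
Cr\|\phi\|_{L^2(\OO)}^2\ge\|\hat T\|^2_{L^2[-Kr,Kr]}-Cr^{-1}\|T\|^2_{-N,r}.
\]
Now use \eqref{eq:low}.
\end{proof}

\section{Wigner and Patterson-Sullivan distributions}\label{sec:WPS}

\subsection{The intertwining formula}
In our chart, the formulas of \cite[Sec.~4]{DP} read as follows. For $f\in C_c^\infty(\R^3)$,
\begin{align}
W(f)&=(T\otimes T')\Big(\iint f(b,t,u)\,e^{st}P(z,b')^\sigma\,dt\,du\Big),\label{eq:W}\\
\PS(f)&=(T\otimes T')\Big(|b-b'|^{-2\sigma}\int f\Big(b,t,\frac{e^{-t}}{b-b'}\Big)e^{(s-\sigma)t}\,dt\Big).\label{eq:PS}
\end{align}
The second integral is the Radon transform of $fP(z,b)^sP(z,b')^\sigma$, normalized by arc length. It vanishes for $b'$ near $b$. Note that $\supp\PS\subset\wU$.

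Let $\vartheta\in\G$ be even, equal to $1$ near $0$, and supported in $(-v_0,v_0)$, where $v_0\le\frac12$ will be small. Insert $1=\vartheta(v)+(1-\vartheta(v))$ into \eqref{eq:W}. By \eqref{eq:P},
\begin{equation}\label{eq:split}
W(f)=\PS(Lf)+\Wf(f),\qquad Lf(b,t,u)=\int f(b,t,u+v)\frac{\vartheta(v)\,dv}{(1+v^2)^\sigma},
\end{equation}
where $\Wf$ is \eqref{eq:W} with the extra factor $1-\vartheta(v)$. We have $Le^{\zeta u}=m(\zeta)e^{\zeta u}$ with
\[
m(\zeta)=\int\vartheta(v)(1+v^2)^{-\sigma}e^{\zeta v}\,dv .
\]

\begin{lem}\label{lem:m}
If $|\sigma-ir|\le r^\theta$ and $\zeta\in\C$ satisfies $|\zeta|\le\sqrt r$, then
\[
m(\zeta)=\sum_{j<M}c_j\zeta^{2j}+O\big(r^{-M-1/2}(1+|\zeta|)^{2M}\big).
\]
\end{lem}
\begin{proof}
Put $I_j(\sigma)=\int\vartheta v^{2j}(1+v^2)^{-\sigma}dv$. Integrate the derivative of $v^{2j+1}(1+v^2)^{1-\sigma}$ against $\vartheta$. The term with $\vartheta'$ is $O(r^{-\infty})$ by Lemma \ref{lem:ns}, so
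\[
(2\sigma-2j-3)I_{j+1}(\sigma)=(2j+1)I_j(\sigma)+O(r^{-\infty}).
\]
Together with $I_0(\sigma)=I_0(\sigma+1)+I_1(\sigma+1)$ this gives
\[
I_0(\sigma)=\frac{2\sigma}{2\sigma-1}I_0(\sigma+1)+O(r^{-\infty}).
\]
The numbers $(2j)!\,c_j$ satisfy both recursions exactly.

For $2\le\Re\sigma<3$ we have $c_0=\int_\R(1+v^2)^{-\sigma}dv=I_0+O(r^{-\infty})$, by integrating the part with $1-\vartheta$ by parts in the variable $\log(1+v^2)$. This range is reached in $O(\ell)$ steps, each with a factor $1+O(1/r)$. Hence $I_j=(2j)!\,c_j+O(r^{-\infty})$ for each $j$.

By evenness we may replace $e^{\zeta v}$ by
\[
\cosh\zeta v=\sum_{j<M}\frac{(\zeta v)^{2j}}{(2j)!}+(\zeta v)^{2M}E(\zeta v),
\]
where $E$ is entire and $|E(y)|\le e^{|y|}$. It remains to show that
\[
\int\vartheta v^{2M}E(\zeta v)(1+v^2)^{-\sigma}dv=O(r^{-M-1/2}).
\]
Decompose dyadically in $v$, with cutoffs in $\G$. The part $|v|\lesssim r^{-1/2}$ is bounded trivially. On the part $|v|\asymp y\ge r^{-1/2}$, rescale $v$ by $y$ and put $\lambda=ry^2$. The phase is $\lambda$ times a non-stationary one. The amplitude is $y^{2M+1}e^{C\lambda^\theta+C\sqrt\lambda}$ times a member of a bounded family, because $r^\theta y^2\le\lambda^\theta$. By Lemma \ref{lem:ns} this part is $O(y^{2M+1}e^{-\sqrt\lambda})$. Now sum over $y$.
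\end{proof}

\subsection{A lower bound for the Patterson-Sullivan distribution}\label{sec:lower}
Assume \eqref{eq:H} with $D=r^\theta$, and let $\chi$ be admissible. Where $u\ne0$ we also use the coordinates $(b,b',t)$, with $b'=b-e^{-t}/u$. Choose open intervals $I,I',J$ such that $\chi\neq0$ on the closure of $\{b\in I,\ b'\in I',\ t\in J\}$. We can arrange that $I,I'\subset(-2,2)$ meet $\Lambda$, have disjoint closures, and have endpoints outside $\Lambda$.

Let $K$ be large enough for Lemma \ref{lem:four} on both intervals. Theorem \ref{thm:main} is homogeneous in the states, so we may scale them to have
\begin{equation}\label{eq:scale}
\max_{|\eta|\le Kr}|\widehat{T_I}(\eta)|=\max_{|\eta|\le Kr}|\widehat{T'_{I'}}(\eta)|=1 .
\end{equation}
Then $T$ and $T'$ are tame by Lemma \ref{lem:four}. By \eqref{eq:PS} and the chain rule, so are $\chi\PS$ and
\[
\mu=|b-b'|^{-2\sigma}\,T_I\otimes T'_{I'}.
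\]

\begin{lem}\label{lem:far}
For every $a<1$ and large $r$, we have $|\Wf(\chi e^{\zeta\cdot x})|\le e^{-r^a}$ whenever $\zeta\in\C^3$ and $|\zeta_1|=|\zeta_2|=|\zeta_3|=1$.
\end{lem}
\begin{proof}
Write the quantity as $(T\otimes T')(F)$, where $F$ includes a cutoff in $\G$ equal to $1$ near $\Lambda^2$. Then $\hat F(\xi,\xi')$ is an integral over $(b,b',t,u)$. Its amplitude is $C^\ell$ times a member of a bounded family, and its phase is
\[
r\log\big(P(z,b)P(z,b')\big)-\xi b-\xi'b'.
\]
The gradient of the phase is at least $c\lambda$, where $\lambda=r+|\xi|+|\xi'|$. Indeed, if $|\xi|+|\xi'|\ge Cr$ we use the derivatives in $b,b'$. Otherwise we use \eqref{eq:grad} and the fact that $|v|\ge c$ on the support.

So $|\hat F|\le C^\ell e^{-\lambda^{a'}}$ for any $a'\in(\max(a,\theta),1)$, while $|\hat T\hat T'|\le\lambda^{C\ell}$. Parseval's identity finishes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
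There is $a<1$ such that, under \eqref{eq:scale}, $\|\PS\|_\chi\ge e^{-r^a}$ for large $r$.
\end{prop}
\begin{proof}
Since $\alpha<1$, we can choose $\theta<a_0<a_1<a_2<a_3<a<1$ with
\[
a_1>a_0+\alpha(1-a_0),\qquad a_2>a_1+\alpha(1-a_1).
\]
Suppose that $\|\PS\|_\chi<e^{-r^a}$.

\emph{Step 1: low frequencies.} Let $R=r^{a_3}$ and $|\xi|\le R$. Let $p$ be the Taylor polynomial of $e^{i\xi\cdot x}$ of degree $n=\lceil C_1R\rceil$. Our assumption gives
\[
|\PS(\chi p)|\le(n+1)^3R^ne^{-r^a}\le e^{-R}.
\]
For large $C_1$, the Taylor remainder is at most $e^{-R}$ on the complex $1$-neighborhood of $\supp\chi$. Cauchy's estimates and tameness now give $|\PS(\chi e^{i\xi\cdot x})|\le e^{-R/2}$.

\emph{Step 2: Cauchy kernels.} Let $\chi_0\in\G$ be supported in $J$, with integral $1$. For $|\zeta|=|\zeta'|=3$ put
\[
f=\frac{\chi_0(t)e^{(\sigma-s)t}\rho_I(b)\rho_{I'}(b')}{\chi\cdot(\zeta-b)(\zeta'-b')}.
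\]
This is $C^\ell$ times a member of a bounded family in $\G$. So $|\hat f(\xi)|\le C^\ell e^{-|\xi|^{a'}}$ for every $a'<1$; we take $a'a_3>a_2$. Expand $f$ by Fourier inversion, and use Step 1 for $|\xi|\le R$ and tameness for $|\xi|>R$. With \eqref{eq:PS} we obtain
\[
\Big|\mu\Big(\frac1{(\zeta-b)(\zeta'-b')}\Big)\Big|=|\PS(\chi f)|\le e^{-r^{a_2}}.
\]

\emph{Step 3: unique continuation.} Let $K'$ be a large constant. For each $\zeta'$, apply Lemma \ref{lem:uc} to the tame distribution $f\mapsto\mu(f(b)/(\zeta'-b'))$. This gives
\[
\big|\mu\big(e^{-i\xi b}/(\zeta'-b')\big)\big|\le e^{-r^{a_1}}\qquad(|\xi|\le K'r).
\]
For each such $\xi$, apply the lemma again to $f\mapsto\mu(e^{-i\xi b}f(b'))$. This gives
\[
|\hat\mu(\xi,\xi')|\le e^{-r^{a_0}}\qquad(|\xi|,|\xi'|\le K'r).
\]

\emph{Step 4: contradiction.} For $|\eta|,|\eta'|\le Kr$ we have $\widehat{T_I}(\eta)\widehat{T'_{I'}}(\eta')=\mu(F)$, where
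\[
F=\rho_I(b)\rho_{I'}(b')|b-b'|^{2\sigma}e^{-i\eta b-i\eta'b'}.
\]
We have $|\hat F|\le C^\ell$ everywhere. If $K'$ is large, Lemma \ref{lem:ns} gives $|\hat F|\le C^\ell e^{-(|\xi|+|\xi'|)^{a_1}}$ outside $[-K'r,K'r]^2$. Use Step 3 inside this square and tameness outside. This yields $|\mu(F)|<1$, contradicting \eqref{eq:scale}.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbb T^3\subset\C^3$ be the unit torus, with normalized measure. By Parseval's identity,
\[
\|\mu\|_\chi^2=\int_{\mathbb T^3}|\mu(\chi e^{\zeta\cdot x})|^2\,d\zeta
\]
for every distribution $\mu$. Choose $v_0$ smaller than half the distance from $\supp U\chi$ to $\wU$. Then, near $\wU$,
\[
L(\chi e^{\zeta\cdot x})=m(\zeta_3)\chi e^{\zeta\cdot x},\qquad U^{2j}(\chi e^{\zeta\cdot x})=\zeta_3^{2j}\chi e^{\zeta\cdot x}.
\]
Since $\supp\PS\subset\wU$, formula \eqref{eq:split} and Lemma \ref{lem:m} with $M+1$ terms give
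\[
\mathcal R_M(\chi e^{\zeta\cdot x})=c_M\zeta_3^{2M}\big(1+O(r^{-1})\big)\PS(\chi e^{\zeta\cdot x})+\Wf(\chi e^{\zeta\cdot x}).
\]
Apply Lemma \ref{lem:far} with an exponent larger than that of Proposition \ref{prop:lower}. The last term is then $O(r^{-\infty})\|\PS\|_\chi$. Take $L^2(\mathbb T^3)$-norms and use $|\zeta_3|=1$. The last assertion follows from $c_1/c_0=1/(4\sigma-6)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z_\beta$ be independent standard complex Gaussians. Almost surely $F=\sum Z_\beta x^\beta/\beta!$ is entire. For every distribution $\mu$, the variable $\mu(\chi F)$ is Gaussian with variance $\|\mu\|_\chi^2$.

For jointly complex Gaussian $Y,Z$ of variance one we have $\mathbb P(|Y|>\lambda|Z|)\le C\lambda^{-2}$. To see this, write $Y$ as a combination of $Z$ and an independent $Z'$, and use $\mathbb P(|Z'|>\lambda|Z|)=(1+\lambda^2)^{-1}$. By Theorem \ref{thm:main}, the probability that
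\[
\Big|\frac{W_j(\chi F)}{c_0\PS_j(\chi F)}-1\Big|>\eps r_j^{p/2-1}
\]
is therefore at most $C\eps^{-2}r_j^{-p}$. By Borel-Cantelli, the claim holds almost surely for the $\Gamma$-periodization of $\chi F$.

Polynomials are dense in $C^\infty(\R^3)$, so the law of $F$ has full support there. By Lemma \ref{lem:adm}, every test function on $S\X$ is the periodization of $\chi F_0$ for some admissible $\chi$ and smooth $F_0$. This gives density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Fix an integer $N\ge D+k+2M+2$, and put
\[
k_0=1+\delta-\Re(s+\sigma),\qquad\NN=\|T\|_{-N,r}\|T'\|_{-N,r}.
\]
By a partition of unity we may use test functions $f$ supported in a fixed compact subset of the chart. Since $\PS$ is supported in the compact set $\Upsilon\subset S\OO$, we have $|\PS(f)|\le C\|\PS\|_{-k}\|f\|_{H^k}$ for all such $f$.

\emph{Step 1: high frequencies.} Let $\lambda\ge r$. By Lemma \ref{lem:sob}(a),
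\[
|(T\otimes T')(F)|\le C(\lambda/r)^{k_0}\NN\|F\|_{2N,\lambda}.
\]
With \eqref{eq:PS} this gives
\begin{equation}\label{eq:PShigh}
|\PS(f)|\le C(\lambda/r)^{k_0}\NN\|f\|_{2N,\lambda}.
\end{equation}

For fixed $b$ and $A$ bounded in $C_c^\infty$, consider the operator
\[
\mathcal Tf=\iint fAP(z,b')^{ir}\,dt\,du,\qquad L^2(dt\,du)\to L^2(db').
\]
By \eqref{eq:grad}, the kernel of $\mathcal T\mathcal T^*$ is $O((1+r|b'-b''|)^{-2})$. Schur's test gives $\|\mathcal T\|\le Cr^{-1/2}$.

In the integral defining $\Wf$, integrate by parts $n$ times in $(t,u)$, using \eqref{eq:grad}. Applying $\lambda^{-1}\partial_b$ and $\lambda^{-1}\partial_{b'}$ to the result produces operators of the same type as $\mathcal T$. Hence
\begin{equation}\label{eq:Whigh}
|\Wf(f)|\le Cr^{-n-1/2}(\lambda/r)^{k_0}\NN\max_{|\beta|\le n}\|\partial^\beta f\|_{2N,\lambda}.
\end{equation}

Split $f$ into a part of frequency $\lesssim r$ and dyadic parts of frequency $\asymp\lambda\ge r$, each multiplied by a fixed cutoff $\rho$. For the first part use \eqref{eq:Whigh} with $n=N$ and $\lambda=r$. For the others use $n=0$. The sum over $\lambda$ converges because $k\ge k_0+\eps_0$, and we get
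\begin{equation}\label{eq:farS}
|\Wf(f)|\le Cr^{-k-1/2}\NN\|f\|_{H^k}.
\end{equation}
In the same way \eqref{eq:PShigh} shows that $\PS\in H^{-k}_{\rm loc}$, and that for fixed $\eps_1>0$
\begin{equation}\label{eq:PSS}
|\PS(\rho f)|\le Cr^{-k}\NN\|f\|_{H^k}\quad\text{if }\hat f=0\text{ on }\{|\xi|\le\eps_1r\}.
\end{equation}
These bounds also hold with $k+2M$ in place of $k$.

\emph{Step 2: lower bounds.} We claim that
\begin{equation}\label{eq:lowS}
r^{-k}\NN\le C\|\PS\|_{-k},\qquad r^{-k-1/2}\NN\le C\|W\|_{-k}.
\end{equation}
Take $I,I',\chi_0$ as in Section \ref{sec:lower}, and $f_1\in C_c^\infty(I)$, $f_2\in C_c^\infty(I')$. The function
\[
f=\chi_0(t)e^{(\sigma-s)t}|b-b'|^{2\sigma}f_1(b)f_2(b')
\]
satisfies $\PS(f)=T(f_1)T'(f_2)$ and $\|f\|_{H^k}\le Cr^k\|f_1\|_{N,r}\|f_2\|_{N,r}$. Lemma \ref{lem:sob}(a) gives the first bound.

Next take $\chi_1\ge0$, supported over $\OO$, with $\int\chi_1|\phi'|^2\ge cr^{-1}\|T'\|_{-N,r}^2$. It exists by Lemma \ref{lem:sob}(b), applied to a smaller neighborhood of the core. The function $f=f_1(b)e^{-st}\chi_1(z)\phi'(z)$ satisfies
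\[
W(f)=T(f_1)\int\chi_1|\phi'|^2,\qquad\|f\|_{H^k}\le Cr^{k-1/2}\|f_1\|_{N,r}\|T'\|_{-N,r}.
\]
This gives the second bound.

\emph{Step 3: the expansion.} Van der Corput's lemma gives $|m(i\xi)|\le Cr^{-1/2}$ for all real $\xi$. So the estimate of Lemma \ref{lem:m} holds for all $\zeta\in i\R$. Therefore $L-\sum_{j<M}c_jU^{2j}$ has norm $O(r^{-M-1/2})$ from $H^{k+2M}$ to $H^k$. It enlarges supports by at most $v_0$. By \eqref{eq:split}, \eqref{eq:farS} and \eqref{eq:lowS},
\[
\|\mathcal R_M\|_{-k-2M}\le Cr^{-M-1/2}\|\PS\|_{-k}+Cr^{-k-2M-1/2}\NN\le Cr^{-M-1/2}\|\PS\|_{-k}.
\]
For $M=0$ this bounds $\|W\|_{-k}$ from above.

\emph{Step 4: the reverse inequality.} To bound $\|\PS\|_{-k}$ it suffices to take $f$ supported over a fixed compact subset of $\OO$. Choose $v_0$ so small that shifts in $u$ by at most $2v_0$ keep these supports over $\OO$. For $|\xi|\le2\eps_1r$ and small $\eps_1$, stationary phase \cite[Sec.~7.7]{Ho} gives
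\[
m(i\xi)=r^{-1/2}e^{irS(\xi/r)}e_r(\xi/r).
\]
Here $|S'|\le v_0/2$, and $e_r$ and $1/e_r$ are bounded in $C^\infty$.

Let $\psi\in C_c^\infty(-2\eps_1,2\eps_1)$ equal $1$ on $[-\eps_1,\eps_1]$. By non-stationary phase, the convolution kernel of the multiplier $\psi(\xi/r)/m(i\xi)$ is $O(r^{-\infty})$ in $L^1(|v|\ge v_0)$. Restrict it to $|v|\le v_0$ and convolve it with $f$ in $u$. The result $\tilde f$ is supported over $\OO$. It satisfies $\|\tilde f\|_{H^k}\le Cr^{1/2}\|f\|_{H^k}$ and, for a suitable cutoff $\rho$,
\[
f=L\tilde f+\rho\big(1-\psi(-i\partial_u/r)\big)f+O_{H^k}\big(r^{-\infty}\|f\|_{H^k}\big).
\]
Apply $\PS$, and use $\PS(L\tilde f)=W(\tilde f)-\Wf(\tilde f)$ with \eqref{eq:farS} and \eqref{eq:PSS}. We get
\[
\|\PS\|_{-k}\le Cr^{1/2}\|W\|_{-k}+Cr^{-k}\NN+O(r^{-\infty})\|\PS\|_{-k}.
\]
The second bound in \eqref{eq:lowS} completes the proof.
\end{proof}

\begin{rem}\label{rem:k}
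For $0\le k<k_0$ we have $\PS\notin H^{-k}_{\rm loc}$. To see this, fix the states, let $\eps\to0$, and take $\asymp\eps^{-\delta}$ points $b_j\in\Lambda$ in a compact part of $I$, at mutual distances $>2d\eps$. Each $g_j([-d,d])$ contains one of finitely many fixed intervals meeting $\Lambda$. By Lemma \ref{lem:sob}(a), each of these carries a test function $f$ with $T(f)=1$. The sum $f_1$ of the pullbacks $(f\circ\gamma_j)(\gamma_j')^s$ satisfies $|T(f_1)|\ge c\eps^{-\kappa}\|f_1\|_{N,1/\eps}$. Construct $f_2$ likewise for $T'$. The first test function of Step 2 then shows that $\|\PS\|_{-k}\ge c\eps^{k-k_0}$, with $c$ depending on the states.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $N=\lceil D\rceil+2$ and $h=1/r$. By Lemma \ref{lem:sob}(b), both $\|T\|_{-N,r}$ and $\|T'\|_{-N,r}$ are $\asymp r^{1/2}$. Multiplication by $(1+b^2)^{-s}$ is locally bounded in these norms, uniformly in $r$. So the normalization is moderate.

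Let $f$ have support in a fixed compact set, with $\|f\|_{C^{2N}}\le1$. Since $s-\sigma$ is bounded, \eqref{eq:PS} can be written as
\[
\PS(f)=T'(F),\qquad F(b')=T\big(|\cdot-b'|^{-2s}A(\cdot,b')\big).
\]
Here $A$ is bounded in $C^{2N}$ and supported in $\{|b|,|b'|\le2,\ |b-b'|\ge c\}$.

Take $p_j,b_j,\gamma_j,g_j$ as in \eqref{eq:blow}, with $\eps=h$. Then $T'(F)=T'(\sum p_jF)$. For suitable $n_j\le N$ and $b_j'\in\supp p_j$,
\begin{equation}\label{eq:F}
\Big\|\sum_jp_jF\Big\|_{N,r}^2\le Ch\sum_j\big|(h\partial)^{n_j}F(b_j')\big|^2 .
\end{equation}
Each $(h\partial)^{n_j}F(b_j')$ equals $T(|\cdot-b'_j|^{-2s}A_j)$, where $A_j$ is bounded in $C^N$ and supported in $c/2\le|b-b_j|\le3$. We use \eqref{eq:conf} and the identity $|\gamma b-\gamma b'|^2=\gamma'(b)\gamma'(b')|b-b'|^2$ to get
\[
(h\partial)^{n_j}F(b_j')=\gamma_j'(b_j')^s\,T(\tilde A_j),\qquad\tilde A_j=(A_j\circ\gamma_j^{-1})\,|\cdot-\gamma_jb_j'|^{-2s}.
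\]
The first factor has modulus $\asymp h^{-\Re s}$.

The support of $\tilde A_j$ lies within spherical distance $O(h)$ of $e_j=g_j(\infty)$. Discard those $j$ for which it misses $\Lambda$. For the remaining $j$, compactness gives
\[
g_j(y)=e_j-\frac{\lambda_j}{y-y_j},\qquad e_j,y_j=O(1),\quad\lambda_j\asymp1.
\]
So $\tilde A_j$ is supported where $|b-e_j|\asymp h$. There $(h\partial)^n\gamma_j^{-1}=O(1)$ and $|b-\gamma_jb_j'|\asymp1$. Consequently $\|\tilde A_j\|_{N,r}\le Ch^{1/2}$.

The same formula shows that $\gamma_j(i)$ is at bounded hyperbolic distance from $e_j+ih$. Also $\gamma_j^{-1}(i)$ is at bounded distance from $b_j+ih$. By discreteness, the $e_j$ in an interval of length $Ch$ therefore come from boundedly many elements of $\Gamma$, and each element occurs for boundedly many $j$. So the supports of the $\tilde A_j$ have bounded overlap. Duality in $\ell^2$ now gives
\[
\sum_j|T(\tilde A_j)|^2\le Ch\|T\|_{-N,r}^2.
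\]
Inserting this into \eqref{eq:F}, we find
\[
|\PS(f)|\le Ch^{1-\Re s}\|T\|_{-N,r}\|T'\|_{-N,r}\le Cr^{\Re s}.
\]
Exchanging the roles of $(T,s)$ and $(T',\sigma)$ gives the bound $Cr^{\Re\sigma}$. Take $k=2N+2$ and use the Sobolev embedding. The estimate for $\mathcal R_M$ then follows from Theorem \ref{thm:sob}.
\end{proof}

\begin{ex}[The hyperbolic cylinder]\label{ex:cyl}
Let $\Gamma$ be generated by $z\mapsto e^lz$, and let $s=\sigma=ir$ with $r\in\frac{2\pi}l\N$. The functions $(\Im z)^s$ and $P(z,0)^s$ are resonant states by the characterization \cite[Eq.~(1.1)]{GHW18}. Their boundary values are fixed point masses, so they are moderately normalized.

First let $\phi=\overline{\phi'}=(\Im z)^s$. Both boundary values sit at $\infty$, so $\PS=0$. On the other hand
\[
W(f)=\int_\X f(z,\infty)(\Im z)^{2s}\,dz,
\]
where $(z,\infty)$ is the unit vector at $z$ pointing to $\infty$. Testing with $(\Im z)^{-2s}$ times a fixed bump function gives $\|W\|_{-k}\ge cr^{-k}$. This contradicts \eqref{eq:DP} for $N>k$. It also shows that Theorem \ref{thm:sob} requires $\Gamma$ to be non-elementary.

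Next let $\phi=P(z,0)^s$ and $\overline{\phi'}=(\Im z)^s$. Then
\[
W(f)=\iint f(0,t,u)(1+u^2)^{-s}\,dt\,du,\qquad\PS(f)=\int f(0,t,0)\,dt,
\]
so $\|\PS\|_{-k}\asymp1$ for every $k>1$. Test with $f_0(\sqrt r\,b,t,\sqrt r\,u)$, where $f_0$ is supported in $u>0$ and $\iint f_0(0,t,u)e^{-iu^2}dt\,du\ne0$. This gives $\|W-c_0\PS\|_{-k}\ge cr^{-k/2}$. A relative error $O(r^{-1})$ thus requires $k\ge3$, two derivatives beyond the threshold $k=1$.
\end{ex}

\end{document}
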